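\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}

\newcommand{\G}{\mathscr G}
\newcommand{\Go}{\mathscr G^{(0)}}
\newcommand{\dom}{\mathop{\boldsymbol d}}
\newcommand{\ran}{\mathop{\boldsymbol r}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\one}{\widetilde 1}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}}
\numberwithin{equation}{section}

\title{Twists, trees and simplicity of groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the reduced $C^*$-algebra of an ample groupoid is simple, then so is its complex Steinberg algebra. The converse is a well-known question for non-Hausdorff groupoids. We prove the converse for all groupoids of germs of similarities of a rooted tree of bounded degree, with any twist by a finite group of roots of unity. In particular, for every countable self-similar group over a finite alphabet, the complex Nekrashevych algebra is simple if and only if the reduced $C^*$-algebra is simple. No contraction or amenability hypothesis is needed.

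We also show that the converse fails in general. On a tree of unbounded degree there is a groupoid whose Steinberg algebra is simple over every field and whose reduced $C^*$-algebra is not simple. With a twist by an infinite group, there is a counterexample on the binary tree.
\end{abstract}

\maketitle

\section{Introduction}
The algebra of an ample groupoid~\cite{St10} is a dense subalgebra of the groupoid $C^*$-algebra, and much of its theory has been guided by the expectation that the two have the same structure. The same expectation motivates the twisted Steinberg algebras of~\cite{twists}. In~\cite{St21}, Steinberg described twists as extensions of Boolean inverse semigroups and, in the Hausdorff case, wrote the twisted algebra as a crossed product. The most basic test of the analogy is simplicity. For second countable Hausdorff ample groupoids, the complex Steinberg algebra and the reduced $C^*$-algebra are simple together~\cite{BCFS}.

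Many natural groupoids are not Hausdorff. The main examples are the groupoids of self-similar groups, whose algebras were introduced by Nekrashevych~\cite{Nek09,Nek16}. Here there is a further obstruction to simplicity, the ideal of singular elements~\cite{CEPSS,SS21,KM,ExelPitts}. Clark, Exel, Pardo, Sims and Starling~\cite{CEPSS} showed that simplicity of the reduced $C^*$-algebra implies simplicity of the complex Steinberg algebra, and left the converse open. The issue is whether a completion can contain singular elements when the dense subalgebra has none.

The converse has been established under finiteness hypotheses. Both algebras are simple for the Grigorchuk group~\cite{CEPSS}. Yoshida~\cite{Yoshida} treated multispinal groups, and Gardella, Nekrashevych, Steinberg and Vdovina~\cite{GNSV} treated all contracting self-similar groups; see also~\cite{BGHL}. In these cases only finitely many arrows are inseparable from a given unit. Hume~\cite{Hume} reduced the general question to one about quasi-regular representations of isotropy groups, and answered it for direct limits of virtually torsion-free solvable groups. In the negative direction, Mart\'inez and Szak\'acs~\cite{MS} showed that the algebraic singular elements need not be dense among all singular elements.

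In this paper we prove the converse for all countable self-similar groups over finite alphabets (Corollary~\ref{c:selfsimilar}). More generally, we prove it for groupoids of germs of similarities of any rooted tree of bounded degree, and for their twists by finite groups (Theorem~\ref{t:main}). No condition is placed on the isotropy groups, which may, for instance, be free. We then show that the converse is false for ample groupoids in general, and that neither the bound on the degree nor the finiteness of the twisting group can be dropped (Theorems~\ref{t:counter} and~\ref{t:counter.twisted}). The counterexamples are elementary. We have not seen them in print, but the main contribution of the paper is the positive theorem.

After the preliminaries, we prove the key result, which concerns group algebras (Theorem~\ref{t:groups}). Consider a family of permutation representations of the kind arising from a tree of bounded degree. If these representations satisfy an operator inequality that the regular representation violates, then they also satisfy a non-trivial linear relation. The proof is an induction on the support of the inequality, using classical facts about annihilator ideals and essential submodules. We then pass from groups to groupoids by means of limits of stabilizers. That step follows the approach of~\cite{Timmermann,BGHL,Hume}; we give a direct proof that covers twists. The last section contains the counterexamples.

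\section{Groupoids, twists and simplicity}
This section fixes notation and records the criterion for simplicity that we use.

\subsection{Ample groupoids}
Our conventions are those of~\cite{St21}. An ample groupoid $\G$ has a Hausdorff unit space $\Go$, but need not itself be Hausdorff. The domain and range maps are $\dom$ and $\ran$, and $\Gamma_c(\G)$ is the inverse semigroup of compact open bisections. We put $\G_x=\dom\inv(x)$ and write $\G_x^x$ for the isotropy group at $x$. If $U$ is a bisection and $s$ is an arrow with $\ran(s)\in\dom(U)$, then $Us$ denotes the unique product $us$ with $u\in U$.

Two elementary observations will be used without comment. Let $U,V\in\Gamma_c(\G)$ and let $W$ be a sufficiently small compact open neighborhood of a unit $x$. If $U$ and $V$ share an arrow with domain $x$, then $UW=VW$. If $U$ contains no arrow from $x$ to $x$, then $WUW=\emptyset$.

\emph{Throughout the paper, $\G$ is a second countable, effective ample groupoid with compact unit space.} Effective means that the interior of the isotropy is $\Go$. We write $Y$ for the invariant set of units with trivial isotropy group. For each $U\in\Gamma_c(\G)$, the units $x$ such that $Ux$ is a non-trivial isotropy arrow form a closed nowhere dense set. Hence $Y$ is dense by the Baire category theorem. The groupoid is \emph{minimal} if every orbit is dense.

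\subsection{Twisted algebras}
Let $K$ be a field and $A$ a subgroup of $K^\times$, with the discrete topology. An \emph{$A$-twist} is a central extension of ample groupoids
\[A\times\Go\longrightarrow\Sigma\xrightarrow{\ \varphi\ }\G,\]
in which the maps are open and restrict to homeomorphisms of unit spaces. We identify these unit spaces and write $as$ for the free action of $A$ on $\Sigma$.

For $U\in\Gamma_c(\Sigma)$, define $\one_U\colon\Sigma\to K$ by $\one_U(s)=a$ if $as\in U$, and $\one_U(s)=0$ if there is no such $a\in A$. The \emph{twisted Steinberg algebra} $A_K(\G;\Sigma)$ is the span of these functions. The product is
\[(ff')(s)=\sum_t f(t)f'(t\inv s),\]
where $t$ runs over representatives of the $A$-orbits of arrows with range $\ran(s)$. Thus $\one_U\one_V=\one_{UV}$ and $\one_{aU}=a\one_U$. When $A$ is trivial, this is the Steinberg algebra $A_K(\G)$.

For a unit $x$, let $M_x$ be the space of functions $\xi\colon\Sigma_x\to K$ that satisfy $\xi(as)=a\inv\xi(s)$ and are supported on finitely many $A$-orbits. It is spanned by the functions $\delta_s$, where $\delta_s$ is supported on $As$ and $\delta_s(s)=1$. The formula for the product makes $M_x$ a module. We have $\delta_{as}=a\delta_s$, and $\one_U\delta_s$ is $\delta_{Us}$ if $Us$ is defined and $0$ otherwise. Note that $f\delta_x=f|_{\Sigma_x}$ and that $\delta_x$ generates $M_x$. Right translation by an arrow $s$ gives an isomorphism $M_{\ran(s)}\to M_{\dom(s)}$ taking $\delta_{\ran(s)}$ to $\delta_s$.

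An element $f$ is \emph{singular} if it vanishes on $\dom\inv(Y)$ or, equivalently, if it annihilates $M_y$ for all $y\in Y$. The singular elements form a proper ideal.

Suppose now that $K=\C$ and $A\leq\mathbb T$. The algebra has the involution $f^*(s)=\overline{f(s\inv)}$. Give $M_x$ the inner product for which the $\delta_s$, one from each $A$-orbit, are orthonormal. We obtain a $*$-representation $\lambda_x$ on the completion, with $\langle\lambda_x(f)\delta_x,\delta_x\rangle=f(x)$. Put
\[\|f\|_r=\sup_{x\in\Go}\|\lambda_x(f)\|,\qquad \|f\|_e=\sup_{y\in Y}\|\lambda_y(f)\|.\]
The \emph{reduced $C^*$-algebra} $C_r^*(\G;\Sigma)$ is the completion in the norm $\|\cdot\|_r$. The seminorm $\|\cdot\|_e$ vanishes exactly on the singular elements.

\subsection{Simplicity}
The next proposition is a form of the criteria in~\cite{CEPSS,SS21,KM,ExelPitts}. The proof is short, so we give it.

\begin{Prop}\label{p:simple}
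Let $\Sigma$ be an $A$-twist over $\G$.
\begin{enumerate}
\item $A_K(\G;\Sigma)$ is simple if and only if $\G$ is minimal and $0$ is the only singular element.
\item If $K=\C$ and $A\leq\mathbb T$, then $C_r^*(\G;\Sigma)$ is simple if and only if $\G$ is minimal and $\|\cdot\|_r=\|\cdot\|_e$.
\end{enumerate}
\end{Prop}
\begin{proof}
If the orbit of $x$ misses a non-empty compact open set $W\subseteq\Go$, then $\one_W$ annihilates $M_x$. So minimality is necessary in both cases. The second condition in (1) is clearly necessary. The second condition in (2) is necessary because an injective representation of a $C^*$-algebra is isometric.

Assume that $\G$ is minimal. An ideal containing $\one_W$, for a non-empty compact open $W\subseteq\Go$, is the whole algebra. Indeed, $\Go$ is a finite disjoint union of domains of compact open bisections with range in $W$. Also, given $f$ and $y\in Y$, there is a compact open neighborhood $W$ of $y$ with
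\begin{equation}\label{eq:cutdown}
\one_Wf\one_W=f(y)\one_W.
\end{equation}
To see this for $f=\one_U$, note that either $U$ contains no arrow from $y$ to $y$, or it contains $ay$ for some $a\in A$. The general case follows by linearity.

For (1), a non-zero ideal contains an element $f$ with $f(s)\neq0$ for some $s$ with $y=\dom(s)\in Y$. Multiplying on the left by $\one_U$, where $s\inv\in U$, we may assume that $f(y)\neq0$. Now apply \eqref{eq:cutdown}.

For (2), the representation $\bigoplus_{y\in Y}\lambda_y$ is faithful. A non-zero closed ideal therefore contains a positive element $b$ with $\langle\lambda_y(b)\delta_y,\delta_y\rangle=1$ for some $y\in Y$. Choose $f\in A_\C(\G;\Sigma)$ with $\|b-f\|_r<1/2$. Then $|f(y)|>1/2$. By \eqref{eq:cutdown}, the element $\one_Wb\one_W$ is invertible in the corner defined by $\one_W$, so the ideal contains $\one_W$.
\end{proof}

\section{Permutation modules}
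Let $H$ be a group. We write $\tau(\alpha)$ for the coefficient of the identity in $\alpha\in\C H$. For a subgroup $L$, we write $\alpha_L$ for the part of $\alpha$ supported on $L$. For a subgroup $P$, let $\lambda_P$ be the permutation representation on $\ell^2(H/P)$, and let $\delta_P$ be the basis vector of the trivial coset.

If $\mathcal P$ is a conjugation-invariant set of subgroups, then $I(\mathcal P)$ denotes the annihilator in $\C H$ of $\bigoplus_{P\in\mathcal P}\C[H/P]$. By invariance, $\beta\in I(\mathcal P)$ as soon as $\beta\delta_P=0$ for all $P\in\mathcal P$.

\subsection{Annihilators and essential submodules}
Let $\Delta=\Delta(H)$ be the subgroup of elements with finitely many conjugates, and let $\Delta^+=\Delta^+(H)$ be its set of torsion elements. We use the following classical facts from~\cite[Chapter~4]{Passman}. The set $\Delta^+$ is the directed union of the finite normal subgroups of $H$. The group $\Delta/\Delta^+$ is torsion-free abelian. If $I$ and $B$ are ideals of $\C H$ with $IB=0$, then $I_\Delta B_\Delta=0$, where $I_\Delta=\{\alpha_\Delta\mid\alpha\in I\}$. Notice also that $\Delta^+(L)\leq\Delta^+(H)$ when $L$ has finite index in $H$.

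The first lemma is a version of M.~Smith's description of annihilator ideals~\cite{Smith}.

\begin{Lemma}\label{l:annihilator}
Let $N$ be a finite normal subgroup of $H$ and let $z\in\C N$ be an idempotent that is central in $\C H$. Let $I,B$ be ideals of $\C H$ with $IB=0$ and $0\neq B\subseteq z\C H$. Then there are a finite normal subgroup $N'\supseteq N$ and a non-zero idempotent $e\in z\C N'$, central in $\C H$, such that $Ie=0$.
\end{Lemma}
\begin{proof}
Fix a translation-invariant total order on $\Delta/\Delta^+$. For an ideal $C$ of $\C\Delta$, let $C^\circ$ consist of the elements $\alpha_{\Delta^+}$, where $\alpha\in C$ is supported on cosets $\leq1$. Then $C^\circ$ is an ideal of $\C\Delta^+$, invariant under conjugation by $\Delta$, and non-zero if $C$ is non-zero. Moreover, $CC'=0$ implies $C^\circ C'^\circ=0$.

The ideal $B_\Delta$ of $\C\Delta$ is non-zero. Choose a finite normal subgroup $N'\supseteq N$ of $H$ with $B_\Delta^\circ\cap\C N'\neq0$, and let $e_0$ be the identity element of this ideal of $\C N'$. Then $e_0$ is central in $\C\Delta$ and $e_0=ze_0$. The ideal $C=I_\Delta e_0$ satisfies $CB_\Delta=0$, and so $C^\circ=C^\circ e_0=0$. Hence $I_\Delta e_0=0$. As $I\subseteq\C H\cdot I_\Delta$, we get $Ie_0=0$. The same holds for the conjugates of $e_0$, which are central idempotents of $\C N'$. Take $e$ to be their join.
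\end{proof}

A submodule is \emph{essential} if it meets every non-zero submodule. Finite intersections and finite direct sums of essential submodules are essential. The second lemma is the essential form of Maschke's theorem, due to Lorenz and Passman~\cite{LP}.

\begin{Lemma}\label{l:maschke}
Let $H_0$ be a normal subgroup of finite index in $L$. An essential submodule $W$ of a $\C L$-module $V$ is also essential as a $\C H_0$-submodule.
\end{Lemma}
\begin{proof}
Let $C$ be a $\C H_0$-submodule that is maximal subject to $W\cap C=0$. Then $W\oplus C$ is essential over $\C H_0$, and hence so is the intersection $E$ of its finitely many $L$-translates. Now $E$ is a $\C L$-submodule and $E=W\oplus(E\cap C)$. Averaging the projection $E\to W$ over $L/H_0$ shows that $W$ is a direct summand of $E$ over $\C L$. Therefore $E=W$.
\end{proof}

\subsection{Arboreal subgroups}
Suppose that a group acts on a rooted tree in which each vertex has at most $d$ children, and that it moves a given ray. At the first vertex of the ray that is moved, the orbit has at most $d$ points. The following definition isolates this property.

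\begin{Def}
Let $N$ be a finite normal subgroup of $G$. A subgroup $P\leq G$ is \emph{$d$-arboreal over $N$} if the following holds for every finitely generated subgroup $H\leq G$ and every finite normal subgroup $N'$ of $H$ containing $N$: either $N'(P\cap H)=H$, or $N'(P\cap H)$ is contained in a proper subgroup of $H$ of index at most $d$.
\end{Def}

The property persists when $N$ is enlarged. It also persists when $G$ is replaced by a subgroup containing $N$ and $P$ is replaced by its intersection with that subgroup. We now come to the key result. The case of interest is $z=1$, or $z$ the idempotent of a central character; the general $z$ is needed for the induction.

\begin{Thm}\label{t:groups}
Let $N$ be a finite normal subgroup of $H$, and let $\mathcal P$ be a conjugation-invariant set of subgroups of $H$ that are $d$-arboreal over $N$. Let $z\in\C N$ be an idempotent that is central in $\C H$, and let $\alpha=\alpha^*\in\C H$. Suppose that
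\[\tau(z\alpha)>0\qquad\text{and}\qquad\lambda_P(z\alpha)\leq0\ \text{ for all }P\in\mathcal P.\]
Then $I(\mathcal P)\cap z\C H\neq0$.
\end{Thm}
\begin{proof}
We argue by induction on $n=|\supp(\alpha)\setminus N|$, for all choices of the data at once.

Let $H'$ be the subgroup generated by $\supp(\alpha)\cup N$. The $H'$-orbits on the sets $H/P$ are, up to isomorphism, the sets $H'/(P\cap H')$ with $P\in\mathcal P$. So we may replace $H$ by $H'$ and assume that $\supp(\alpha)\cup N$ generates $H$.

Suppose that $H$ is finite, as it is when $n=0$. If $I(\mathcal P)\cap z\C H=0$, then $\bigoplus_P\lambda_P$ is faithful on the finite-dimensional $C^*$-algebra $z\C H$. This gives $z\alpha\leq0$, contrary to $\tau(z\alpha)>0$. From now on, $H$ is infinite.

Enlarging $N$, which does not increase $n$, we may assume that
\begin{equation}\label{eq:support}
\supp(\alpha)\cap\Delta^+(H)\subseteq N.
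\end{equation}
The elements of $\C N$ that are central in $\C H$ form a finite-dimensional commutative $C^*$-algebra $Z$. Some minimal idempotent $z'\leq z$ of $Z$ has $\tau(z'\alpha)>0$, and $\lambda_P(z'\alpha)\leq0$ for all $P\in\mathcal P$. Replacing $z$ by $z'$, we may assume that $zZ=\C z$. We then have
\begin{equation}\label{eq:positive}
\tau(\gamma\alpha)>0\quad\text{if $\gamma\in z\C\Delta^+(H)$ is central in $\C H$ and $\tau(\gamma)>0$.}
\end{equation}
Indeed, $\gamma_N\in zZ$, so $\gamma_N=(\tau(\gamma)/\tau(z))z$, and $\tau(\gamma\alpha)=\tau(\gamma_N\alpha)$ by \eqref{eq:support}.

Let $\mathcal L$ be the set of proper subgroups of $H$ that contain $N$ and have index at most $d$. It is invariant under conjugation, and it is finite because $H$ is finitely generated. For $L\in\mathcal L$, put $\mathcal P_L=\{P\in\mathcal P\mid P\leq L\}$, and let $I_L\subseteq\C L$ be the annihilator of $\bigoplus_{P\in\mathcal P_L}\C[L/P]$. Observe that $tI_Lt\inv=I_{tLt\inv}$ for $t\in H$.

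We claim that $zI_L$ is an essential left ideal of $z\C L$ for each $L\in\mathcal L$. Suppose not. Then some non-zero left ideal $M\subseteq z\C L$ satisfies $M\cap I_L=0$, and hence $I_LM=0$. Apply Lemma~\ref{l:annihilator} in $\C L$ with $B=M\C L$. We obtain a finite normal subgroup $N'\supseteq N$ of $L$ and a non-zero idempotent $e\in z\C N'$, central in $\C L$, with $I_Le=0$. Note that $N'\leq\Delta^+(L)\leq\Delta^+(H)$.

Let $T$ be a set of representatives of the left cosets of $L$. The element $\gamma=\sum_{t\in T}tet\inv$ satisfies the hypotheses of \eqref{eq:positive}, so $\tau(tet\inv\alpha)>0$ for some $t\in T$. Replacing $L$, $N'$ and $e$ by their conjugates under $t$, we may assume that
\[\tau(e\alpha_L)=\tau(e\alpha)>0.\]
For $P\in\mathcal P_L$, the compression of $\lambda_P(z\alpha)$ to the subspace $\ell^2(L/P)$ is the operator given by $z\alpha_L$. This operator is therefore $\leq0$. Since $e=ez$ is a central projection of $\C L$, the operator given by $e\alpha_L$ on $\ell^2(L/P)$ is also $\leq0$. Finally, $\supp(\alpha)\not\subseteq L$ because $L$ is proper and contains $N$, and so $|\supp(\alpha_L)\setminus N'|<n$. The induction hypothesis, applied to $L$, $N'$, $\mathcal P_L$, $e$ and $\alpha_L$, gives $I_L\cap e\C L\neq0$. This contradicts $I_Le=0$ and proves the claim.

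Let $H_0$ be the intersection of all subgroups of $H$ of index at most $\max\{d,|N|\}$. It is a normal subgroup of finite index. For $L\in\mathcal L$, consider
\[J_L=\bigoplus_{t\in T}tzI_L\ \subseteq\ \bigoplus_{t\in T}tz\C L=z\C H,\]
with $T$ as above. By the claim and Lemma~\ref{l:maschke}, $zI_L$ is essential in $z\C L$ over $\C H_0$. Since each $t$ normalizes $H_0$, it follows that $J_L$ is essential in $z\C H$ over $\C H_0$. As $\mathcal L$ is finite, there is a non-zero $\beta\in z\C H$ that lies in every $J_L$. The group $H_0$ is infinite, so $\beta'=(1-h)\beta\neq0$ for some $h\in H_0$.

Let $P\in\mathcal P$. If $P\leq L$ for some $L\in\mathcal L$, then $\beta\delta_P=0$ because $\beta\in J_L$. Otherwise $NP=H$, since $P$ is $d$-arboreal over $N$. In that case $P$ has index at most $|N|$, and so $h$ acts trivially on $H/P$. In both cases $\beta'\delta_P=0$. Thus $\beta'$ is a non-zero element of $I(\mathcal P)\cap z\C H$.
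\end{proof}

\section{Groupoids acting on trees}
In this section $K=\C$, and $\Sigma$ is a twist over $\G$ by a \emph{finite} subgroup $A\leq\mathbb T$.

\subsection{Limits of stabilizers}
Fix a unit $x$ and put $G=\Sigma_x^x$. This is a countable group containing $A$ as a central subgroup. For each $g\in G$, choose $U_g\in\Gamma_c(\Sigma)$ containing $g$.

Let $(y_n)$ be a sequence in $Y$ converging to $x$. We say that it has \emph{type} $P\subseteq G$ if each $g\in P$ satisfies $y_n\in U_g$ for all large $n$, and each $g\notin P$ satisfies $y_n\notin U_g$ for all large $n$. This does not depend on the choice of the $U_g$. By a diagonal argument, every such sequence has a subsequence with a type. Let $\mathcal P_x$ be the set of all types.

\begin{Lemma}\label{l:types}
The set $\mathcal P_x$ is a conjugation-invariant set of subgroups of $G$. Suppose that $(y_n)$ has type $P$.
\begin{enumerate}
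\item If $g\in AP$, then $\ran(U_gy_n)=y_n$ for all large $n$. If $g\notin AP$, then $\ran(U_gy_n)\neq y_n$ for all large $n$.
\item If $f\in A_\C(\G;\Sigma)$, then $f(y_n)=\sum_{p\in P}f(p)$ for all large $n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The bisections $U_gU_h\inv$ and $U_{gh\inv}$ agree near $x$, and $U_1$ agrees with $\Go$ near $x$. Hence $P$ is a subgroup. The sequence $(\ran(U_gy_n))$ lies in $Y$, converges to $x$ and has type $gPg\inv$. Also $A\cap P=\{1\}$, because $A$ acts freely.

Since $y_n\in Y$, we have $\ran(U_gy_n)=y_n$ if and only if $U_gy_n=ay_n$ for some $a\in A$. For large $n$, the equation $U_gy_n=ay_n$ is equivalent to $a\inv g\in P$. As $A$ is finite, (1) follows.

It suffices to prove (2) for $f=\one_U$. If $U\cap G=\emptyset$, then both sides vanish for large $n$. Suppose that $g\in U\cap G$. For large $n$, both sides equal $a$ if $a\inv g\in P$, and both vanish if there is no such $a\in A$.
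\end{proof}

\begin{Prop}\label{p:reduction}
Suppose that for each unit $x$ there is a $d$ such that all members of $\mathcal P_x$ are $d$-arboreal over $A$. If $0$ is the only singular element of $A_\C(\G;\Sigma)$, then $\|\cdot\|_r=\|\cdot\|_e$.
\end{Prop}
\begin{proof}
Fix $x$ and retain the above notation. Write $[a]$ for $a\in A$ viewed as a basis element of $\C G$, and put $z=|A|\inv\sum_{a\in A}a\inv[a]$. This is a central idempotent of $\C G$. For $k\in A_\C(\G;\Sigma)$ and $\beta=\sum_g\beta_gg\in\C G$, define
\[k_x=\frac1{|A|}\sum_{g\in G}k(g)g\in z\C G,\qquad \til\beta=\sum_g\beta_g\one_{U_g}.\]
The map $k\mapsto k_x$ preserves the involution and sends $1$ to $z$. It satisfies $(\til\beta k)_x=\beta k_x$ and $(k\til\beta)_x=k_x\beta$. Suppose that $(y_n)$ has type $P$. Lemma~\ref{l:types}(2), applied to $\til\beta^{\,*}k\til\beta$, shows that for large $n$
\begin{equation}\label{eq:limit}
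\langle\lambda_{y_n}(k)\til\beta\delta_{y_n},\til\beta\delta_{y_n}\rangle=|A|\,\langle\lambda_P(k_x)\beta\delta_P,\beta\delta_P\rangle.
\end{equation}

We first show that $I(\mathcal P_x)\cap z\C G=0$. Let $\beta$ belong to this intersection. By \eqref{eq:limit} with $k=1$, we have $\til\beta\delta_{y_n}=0$ for large $n$ whenever $(y_n)$ has a type. Since every sequence in $Y$ converging to $x$ has a subsequence with a type, there is a compact open neighborhood $W$ of $x$ such that $\til\beta\delta_y=0$ for all $y\in W\cap Y$. Then $\til\beta\one_W$ is singular, and hence is zero. Therefore $\beta=\beta z=(\til\beta\one_W)_x=0$.

Now let $f,h\in A_\C(\G;\Sigma)$ and put $k=h^*(f^*f-\|f\|_e^2)h$. Then $\lambda_y(k)\leq0$ for all $y\in Y$. By \eqref{eq:limit}, $\lambda_P(k_x)\leq0$ for all $P\in\mathcal P_x$. Theorem~\ref{t:groups} and the previous paragraph give $\tau(k_x)\leq0$, that is, $k(x)\leq0$. This says that
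\[\|\lambda_x(f)h\delta_x\|\leq\|f\|_e\,\|h\delta_x\|.\]
The vectors $h\delta_x$ exhaust $M_x$, so $\|\lambda_x(f)\|\leq\|f\|_e$. As $x$ was arbitrary, $\|f\|_r=\|f\|_e$.
\end{proof}

\subsection{Similarities}
Let $T$ be a locally finite rooted tree in which every vertex has at least two children. Write $|u|$ for the level of a vertex $u$, and $T_u$ for the subtree rooted at $u$. The boundaries $\partial T_u$ are the \emph{cylinders} of the Cantor set $\partial T$. Distinct vertices have distinct cylinders.

A \emph{similarity} is a homeomorphism $\partial T_u\to\partial T_v$ induced by an isomorphism of rooted trees $T_u\to T_v$. Together with the empty map, the similarities form an inverse monoid. The \emph{shift} of a similarity is $|v|-|u|$. It is unchanged by restriction to a smaller cylinder, so it depends only on the germ at a point. It is additive under composition.

By a \emph{groupoid of similarities} of $T$, we mean the groupoid of germs of a countable inverse monoid of similarities that contains the identity map of every cylinder. Germs are taken in the sense of local homeomorphisms. Such a groupoid is ample, second countable and effective.

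\begin{Lemma}\label{l:arboreal}
Suppose that each vertex of $T$ has at most $d$ children and that $\G$ is a groupoid of similarities of $T$. Then, for each unit $x$, every $P\in\mathcal P_x$ is $d$-arboreal over $A$.
\end{Lemma}
\begin{proof}
Let $(y_n)$ have type $P$. By Lemma~\ref{l:types}(1), the germ at $x$ of a similarity belongs to $\varphi(P)$ if and only if the similarity fixes $y_n$ for all large $n$, and this holds as soon as it fixes $y_n$ for infinitely many $n$. The subgroups occurring in the definition of being $d$-arboreal over $A$ all contain $A$. So we may pass to $G/A=\G_x^x$ and assume that $A$ is trivial.

Let $H\leq G$ be finitely generated and let $N$ be a finite normal subgroup of $H$. The shift is a homomorphism $H\to\mathbb Z$. It vanishes on $N$, which is finite. It vanishes on $P\cap H$, since a similarity fixing $y_n\in Y$ has trivial germ there. If the shift is non-zero on $H$, then $N(P\cap H)$ lies in a subgroup of index $2\leq d$, and we are done.

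Assume that the shift vanishes on $H$. Let $S$ be a finite generating set of $H$ containing $N$. If $w$ is a sufficiently deep vertex on the ray $x$, then each $g\in S$ is the germ of an automorphism $\hat g$ of $T_w$. Taking $w$ deeper still, we may arrange that $g\mapsto\hat g$ is a homomorphism on $N$, and that its image $\hat N$ is normalized by $\hat g$ for every $g\in S$. This requires only finitely many relations between germs. The free group $F$ on $S$ maps onto $H$ and acts on $T_w$, where it permutes the $\hat N$-orbits. We may assume that all $y_n$ lie in $\partial T_w$.

Suppose first that, for infinitely many $n$, we have $\hat gy_n\in\hat Ny_n$ for all $g\in S$. Then for each $g\in S$ there is an $m\in N$ such that $\hat m\inv\hat g$ fixes $y_n$ for infinitely many $n$. So $m\inv g\in P\cap H$, and we conclude that $N(P\cap H)=H$.

Otherwise, for each large $n$, the set $\hat Ny_n$ is not $F$-invariant. Since $\hat N$ is finite, some vertex of $T_w$ on the ray $y_n$ has an $\hat N$-orbit that is not $F$-invariant. Let $v$ be the first such vertex and let $u$ be its parent. The children of the vertices in $\hat Nu$ form at most $d$ orbits under $\hat N$, and $F$ permutes these orbits. Therefore the stabilizer $L_n\leq F$ of the set $\hat Nv$ is a proper subgroup of index at most $d$. It contains the generators belonging to $N$, and it contains the stabilizer of $y_n$.

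There are only finitely many subgroups of $F$ of index at most $d$, so $L_n=L$ is constant along a subsequence. Any element of $F$ whose image lies in $P\cap H$ fixes $y_n$ for large $n$, and hence belongs to $L$. In particular, $L$ contains the kernel of $F\to H$. The image of $L$ is thus a proper subgroup of $H$ of index at most $d$ containing $N(P\cap H)$.
\end{proof}

The main theorem now follows.

\begin{Thm}\label{t:main}
Let $\G$ be a groupoid of similarities of a rooted tree of bounded degree, and let $\Sigma$ be a twist over $\G$ by a finite subgroup of $\mathbb T$.
\begin{enumerate}
\item $A_\C(\G;\Sigma)$ has no non-zero singular element if and only if $\|\cdot\|_r=\|\cdot\|_e$.
\item $A_\C(\G;\Sigma)$ is simple if and only if $C_r^*(\G;\Sigma)$ is simple.
\end{enumerate}
\end{Thm}
\begin{proof}
If $\|\cdot\|_r=\|\cdot\|_e$, then a singular element has reduced norm $0$ and so is zero. The other implication in (1) follows from Lemma~\ref{l:arboreal} and Proposition~\ref{p:reduction}. Item (2) follows from (1) and Proposition~\ref{p:simple}.
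\end{proof}

Let $X$ be a finite alphabet with $|X|\geq2$. A group $G$ of automorphisms of the tree $X^*$ is \emph{self-similar} if, for all $g\in G$ and $v\in X^*$, there is an element $g|_v\in G$ with $g(vw)=g(v)g|_v(w)$ for all $w$. The similarities $uw\mapsto vg(w)$, with $u,v\in X^*$ and $g\in G$, form an inverse monoid together with the empty map. Let $\G_G$ be its groupoid of germs. Then $A_K(\G_G)$ is the \emph{Nekrashevych algebra} of $G$, and the full $C^*$-algebra of $\G_G$ is the Cuntz--Pimsner algebra of $G$; see~\cite{Nek09,Nek16,SS23}.

\begin{Cor}\label{c:selfsimilar}
For a countable self-similar group $G$ over a finite alphabet, the following are equivalent.
\begin{enumerate}
\item The Nekrashevych algebra of $G$ is simple over some field.
\item The Nekrashevych algebra of $G$ is simple over $\C$.
\item $C_r^*(\G_G)$ is simple.
\end{enumerate}
\end{Cor}
\begin{proof}
Steinberg and Szak\'acs~\cite{SS21} proved that simplicity of the algebra of an ample groupoid depends only on the characteristic of the field, and that simplicity in some positive characteristic implies simplicity in characteristic $0$. So (1) and (2) are equivalent. Theorem~\ref{t:main} gives the equivalence of (2) and (3).
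\end{proof}

Consequently, the Cuntz--Pimsner algebra of $G$ is simple exactly when the complex Nekrashevych algebra is simple and the full and reduced $C^*$-algebras of $\G_G$ coincide.

\section{Counterexamples}
Both examples come from one construction, in which a prescribed group appears as the isotropy along a single orbit. Groupoids with prescribed behavior near one orbit are also used in~\cite{SS21,Hume,MS}.

\subsection{A construction}
Let $K$ be a field, $A\leq K^\times$, and $G$ a non-trivial countable group. For each $n\geq1$, let $X_n$ be a finite $G$-set with at least two elements and with a distinguished fixed point $o$. Let $c_n\colon G\times X_n\to A$ satisfy
\[c_n(gh,\omega)=c_n(g,h\omega)c_n(h,\omega).\]
Let $V_n$ be the $KG$-module with basis $\{e_\omega\mid\omega\in X_n\setminus\{o\}\}$ and action $ge_\omega=c_n(g,\omega)e_{g\omega}$. We assume that every $g\neq1$ acts non-trivially on $X_n$ for infinitely many $n$.

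The space $Z=\prod_{n\geq 1}X_n$ is the boundary of the tree of words $\omega_1\cdots\omega_n$ with $\omega_i\in X_i$. For a tail $w\in\prod_{i>n}X_i$, let $gw$ be obtained by applying $g$ to the first letter of $w$ that differs from $o$. Let $c(g,w)$ be the value of the corresponding $c_i(g,\cdot)$ at that letter. If there is no such letter, put $gw=w$ and $c(g,w)=1$.

For words $u,v$ of equal length and $g\in G$, the map $uw\mapsto v(gw)$ is a similarity. Its restriction to a smaller cylinder has the same form, so these maps and the empty map form an inverse monoid. Let $\G$ be its groupoid of germs. It is minimal, since it contains all prefix replacements $uw\mapsto vw$ with $|u|=|v|$.

At a point that is not eventually $o$, each of our similarities is locally a prefix replacement, so the isotropy group is trivial. The remaining points form the orbit of $x_0=ooo\cdots$. By our assumption, the isotropy group at $x_0$ is $G$. Thus $Y$ is the complement of this orbit.

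The partial bijections of $A\times Z$ given by
\begin{equation}\label{eq:lift}
(b,uw)\longmapsto(a\,c(g,w)\,b,\ v(gw)),\qquad a\in A,
\end{equation}
likewise form an inverse monoid with the empty map. Let $\Sigma$ be its groupoid of germs over $Z$, where two maps have the same germ at $x$ if they agree on $A\times W$ for some neighborhood $W$ of $x$. If the image of such a germ in $\G$ is a unit, then the map is locally multiplication by a constant in $A$. Hence $\Sigma$ is an $A$-twist over $\G$.

Let $U_g\in\Gamma_c(\Sigma)$ consist of the germs of \eqref{eq:lift} with $a=1$ and $u,v$ empty. The assignment $g\mapsto\one_{U_g}$ extends to an algebra homomorphism $\beta\mapsto\til\beta$ from $KG$ to $A_K(\G;\Sigma)$.

\begin{Prop}\label{p:construction}
With this notation, the following hold.
\begin{enumerate}
\item If every non-zero $\beta\in KG$ acts non-trivially on $V_n$ for infinitely many $n$, then $A_K(\G;\Sigma)$ is simple.
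\item Let $K=\C$ and $A\leq\mathbb T$, and take the $e_\omega$ to be orthonormal. If some $\beta\in\C G$ has norm on $\ell^2(G)$ greater than the supremum of its norms on the $V_n$, then $C_r^*(\G;\Sigma)$ is not simple.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $y\in Y$. The germs at $y$ of prefix replacements give a basis of $M_y$, indexed by the sequences that agree with $y$ from some point on. For a fixed such tail $w$, the sequences $o^{n-1}\omega w$ with $\omega\in X_n\setminus\{o\}$ span a copy of the $KG$-module $V_n$. The module $M_y$ is the direct sum of these copies, and every $V_n$ occurs. On the other hand, the germs of the $U_g$ at $x_0$ span a copy of the regular module inside $M_{x_0}$. Under the hypothesis of (2), it follows that $\|\til\beta\|_r>\|\til\beta\|_e$. So (2) follows from Proposition~\ref{p:simple}.

For (1), suppose that $f\neq0$ is singular. Then $f$ is non-zero at some arrow between points of the orbit of $x_0$. Multiplying on both sides by suitable elements $\one_U$, we may assume that $f(x_0)\neq0$. A compact open bisection of $\Sigma$ either contains no arrow from $x_0$ to $x_0$, or agrees near $x_0$ with some $aU_g$. Hence, if $W$ is the cylinder of $o^m$ with $m$ large, then $\one_Wf\one_W=\til\beta\one_W$ for some $\beta\in KG$. The coefficient of the identity in $\beta$ is $f(x_0)\neq0$. For $n>m$, the element $\til\beta\one_W$ acts as $\beta$ on the above copies of $V_n$. It is therefore not singular, which is a contradiction. Now apply Proposition~\ref{p:simple}.
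\end{proof}

\subsection{The examples}
The first example uses the familiar actions of a free product on paths, which go back to proofs of residual finiteness; compare also~\cite{vanDouwen}.

\begin{Thm}\label{t:counter}
There is a second countable, minimal, effective ample groupoid $\G$ such that $A_K(\G)$ is simple for every field $K$, but $C_r^*(\G)$ is not simple. It is a groupoid of similarities of a locally finite rooted tree.
\end{Thm}
\begin{proof}
Take $A$ trivial and $G=\langle p,q,r\mid p^2,q^2,r^2\rangle$. For a non-empty reduced word $w=s_m\cdots s_1$, let $G$ act on $\Omega_w=\{0,\ldots,m\}$ as follows. The generator $s$ interchanges $i-1$ and $i$ whenever $s_i=s$, and fixes all other points. These transpositions are disjoint because $w$ is reduced. Let $(w_n)$ list every non-empty reduced word infinitely often, and put $X_n=\{o\}\sqcup\Omega_{w_n}$.

Each generator moves a point by at most one step. Hence $w$ is the only reduced word of length at most $m$ that carries $0$ to $m$ in $\Omega_w$. Suppose that $\beta\in KG$ is not a scalar, and let $w$ be a longest word in its support. Then the coefficient of $e_m$ in $\beta e_0$ is the coefficient of $w$ in $\beta$. So every non-zero $\beta$ acts non-trivially on infinitely many $V_n$. Taking $\beta=1-g$ verifies the standing assumption of the construction. By Proposition~\ref{p:construction}(1), $A_K(\G)$ is simple for every field $K$.

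Now let $\beta=3-p-q-r\in\C G$. On $\ell^2(\Omega_w)$, it acts as the Laplacian of a path, so its norm is at most $4$. On $\ell^2(G)$, the vector $\xi=\delta_1-\frac12(\delta_p+\delta_q+\delta_r)$ satisfies $\|\xi\|^2=7/4$ and $\langle(p+q+r)\xi,\xi\rangle=-3$. The norm of $\beta$ on $\ell^2(G)$ is therefore at least $3+12/7>4$. By Proposition~\ref{p:construction}(2), $C_r^*(\G)$ is not simple.
\end{proof}

The second example shows that Theorem~\ref{t:main} fails for twists by infinite groups.

\begin{Thm}\label{t:counter.twisted}
There are a groupoid $\G$ of similarities of the binary tree, all of whose isotropy groups are abelian, and a twist $\Sigma$ over $\G$ by the group of all roots of unity, such that $A_\C(\G;\Sigma)$ is simple and $C_r^*(\G;\Sigma)$ is not.
\end{Thm}
\begin{proof}
Let $G=\langle g_1,g_2\rangle\cong\mathbb Z^2$ and $X_n=\{0,1\}^{n+2}$, with $o$ the zero word. On words beginning with $01$, let $g_1$ act on the last $n$ letters by the binary adding machine, a cycle of length $2^n$. Let $g_1$ fix all other words. Let $g_2$ act in the same way on words beginning with $10$. Every $g\neq1$ acts non-trivially on $X_n$ for large $n$.

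Concatenation identifies $Z$ with the boundary of the binary tree. Since $G$ acts on each $X_n$ by automorphisms of the finite binary tree fixing $o$, the maps $uw\mapsto v(gw)$ are similarities of the binary tree. Adjoining their restrictions to binary cylinders does not change $\G$.

Let $C$ be the infinite set of roots of unity $\zeta$ with $|1-\zeta|\leq1$. Let $(\chi_n)$ list, infinitely often, every character of $G$ with $\chi_n(g_1),\chi_n(g_2)\in C$. Put $c_n(g,\omega)=\chi_n(g)$ if $\omega$ begins with $11$, and $c_n(g,\omega)=1$ otherwise. Then $V_n$ is the orthogonal direct sum of copies of $\chi_n$ and of modules on which $g_1$ or $g_2$ acts trivially.

A non-zero Laurent polynomial cannot vanish on $C\times C$. Hence $A_\C(\G;\Sigma)$ is simple by Proposition~\ref{p:construction}(1). The element $(1-g_1)(1-g_2)$ has norm at most $1$ on every $V_n$, and has norm $4$ on $\ell^2(G)$. Hence $C_r^*(\G;\Sigma)$ is not simple by Proposition~\ref{p:construction}(2).
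\end{proof}

The first example has a non-amenable isotropy group, and the second has a non-trivial twist. We do not know whether there is an untwisted counterexample in which all isotropy groups are amenable.

\end{document}
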